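# Homotopy groups of operadic mapping spaces over an arbitrary commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verstraete computed π₀ of the mapping space Map(BᶜC, P) of symmetric dg operads over a field. We give a strict Maurer–Cartan model of this space over any commutative ring, and a presentation of all its homotopy groups. The characteristic-zero formula for these groups fails in general. We prove it over every ring in degrees at least k+2 for morphisms factoring through an Eₖ-operad. For targets concentrated in arities at most N, we prove that it holds universally in degrees at least 2 exactly when ⌊N/2⌋! is invertible.

## 1. Introduction

### Setting

Let $K$ be a commutative ring. Complexes are homologically $\mathbb Z$-graded, and signs follow the Koszul rule. Operads and cooperads vanish in arity $0$. They are *connected* if they equal $K$ in arity $1$. Tensor products of symmetric sequences are taken arity by arity. Operads form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections [H].

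Fix a connected operad $P$. Fix a connected cooperad $C$ that is $\Sigma$-cofibrant: each $C(r)$ is a cofibrant complex of $K[\Sigma_r]$-modules. Then $R=B^cC$ is cofibrant [F2]. For a symmetric sequence $Q$ put
$$[Q]_r=\operatorname{Hom}_{\Sigma_r}(C(r),Q(r)),\qquad L(Q)=\prod_{r\ge2}[Q]_r,\qquad L=L(P).$$
For any operad $Q$, morphisms $R\to Q$ correspond to the elements of
$$\mathrm{MC}(L(Q))=\{\alpha\in L(Q)_{-1}:\partial\alpha+\alpha\star\alpha=0\}.$$
Let $\varphi:R\to P$ correspond to $\alpha$. Write $L^\alpha$ for $L$ with the differential $\partial_\alpha z=\partial z+\alpha\star z-(-1)^{|z|}z\star\alpha$.

Let $E=E_\infty$ be the Barratt–Eccles operad, with augmentation $\varepsilon:E\to\mathrm{Com}$. Its Hopf suboperads $E_1\subset E_2\subset\cdots$ model the chains on the little cubes operads [BF].

### Previous results

Over a field of characteristic $0$, results of Berglund [B1] and Yalin [Y] give
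$$\pi_n(\mathrm{Map}(R,P),\varphi)\cong H_{n-1}(L^\alpha).\tag{$*_n$}$$

Over any field, Verstraete [V1, Theorem C] identified $\pi_0\mathrm{Map}(R,P)$ with the set of gauge orbits in $\mathrm{MC}(L)$, extending [DSV]. The sequel [V2], also over a field, computes all homotopy groups for **non-symmetric** operads. For symmetric operads, [V2] gives a Maurer–Cartan model in terms of homotopy pre-Lie algebras with divided powers and the surjection cooperad. Its computation of homotopy groups does not cover that case.

Relatedly, Roca i Lucio [RL] describes the homotopy groups of the integration of an absolute partition $L_\infty$-algebra over a field by nonlinear equations. De Kleijn and Wierstra [KW] construct Maurer–Cartan Kan complexes over rings using the Barratt–Eccles operad.

### New results

**Theorem A.** *Let $K$ be any commutative ring.*

1. *There is an explicit simplicial operad $O$, independent of $C$ and $P$, with*
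$$\mathrm{Map}(R,P)\simeq \mathrm{MC}(L(P\otimes O)).$$
*The components correspond to the gauge orbits in $\mathrm{MC}(L)$. The component of $\varphi$ is the classifying space of the stabilizer of $\alpha$ in the simplicial gauge group.*
2. *The element $\alpha$ lifts to some $\tilde\alpha\in\mathrm{MC}(L(P\otimes E))$. For any lift, $\Omega_\varphi\mathrm{Map}(R,P)$ is equivalent to the Kan complex with $n$-simplices*
$$\Big\{y\in (L\otimes N^*(\Delta^n))_0:\ \partial_\alpha y+\sum_{j\ge2}\tilde\alpha\{y\}_j=0\Big\}.$$

The braces $\tilde\alpha\{y\}_j$ are defined in §5. There we deduce a presentation of every $\pi_{m+1}$ by polynomial equations on $L_m$ and $L_{m+1}$. The next two theorems concern when the nonlinear terms can be removed.

**Theorem B.** *Let $K$ be any commutative ring and $1\le k<\infty$. Suppose $\varphi$ lifts along $P\otimes E_k\to P$ in the homotopy category. This holds whenever $\varphi$ factors through $E_k$ in the homotopy category, in particular when $R$ or $P$ is weakly equivalent to $E_k$.*

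*Then $\Omega^{k+1}_\varphi\mathrm{Map}(R,P)$ is equivalent to the simplicial $K$-module of $k$-cycles in $L^\alpha\otimes N^*(\Delta^\bullet)$. Hence $(*_n)$ holds as groups for $n\ge k+2$, and as pointed sets for $n=k+1$.*

**Theorem C.** *Fix $N\geq 2$ and $n\ge2$. Then $(*_n)$ holds for all $C$, all $P$ vanishing in arities $>N$, and all $\varphi$, if and only if $\lfloor N/2\rfloor!$ is invertible in $K$. More precisely:*

1. *Suppose $P$ vanishes in arities $>N$. Let $s\ge2$, and suppose $\lfloor N/s\rfloor!$ is invertible. Let $\mathrm{Map}_s$ be the homotopy fibre through $\varphi$ of $\mathrm{Map}(R,P)\to\mathrm{Map}(R,P/P_{\ge s})$, where $P_{\geq s}$ is the ideal of arities $\geq s$. Then, as groups,*
$$\pi_n(\mathrm{Map}_s,\varphi)\cong H_{n-1}(L(P_{\ge s})^\alpha)\qquad(n\ge2).$$
2. *Let $p$ be a prime that is not invertible in $K$, and let $m\ge1$. There are $C,P,\varphi$, with $P$ vanishing in arities $>2p$, such that*
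$$\pi_m(\mathrm{Map}(R,P),\varphi)=0,\qquad H_{m-1}(L^\alpha)\ne0.$$

The equivalence follows from (1) and (2), since $\mathrm{Map}_2=\mathrm{Map}(R,P)$. Thus in characteristic $p$ the formula survives through arity $2p-1$, although $K[\Sigma_r]$ stops being semisimple at $r=p$.

In §9 we combine Theorem A with Mandell's theorem to show that, without such hypotheses, these groups include the $p$-completed homotopy groups of spheres.

## 2. Frames and towers

For a simplicial chain complex $V$, write $V[n]$ for the complex in simplicial level $n$. Write $V_i$ for the simplicial module of elements of degree $i$, and $Z_iV$ for the cycles in it.

Call $V$ a **frame** if all its simplicial operators are quasi-isomorphisms and every $V_i$ is contractible. For a pointed simplicial set $X$, let $\Omega^qX$ be the function complex of maps $(\Delta^q,\partial\Delta^q)\to(X,*)$. We apply $\Omega^q$ to $V$ degree by degree.

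**Lemma 1.** *Let $V$ be a frame.*

(a) *The map $\partial:V_{i+1}\to Z_iV$ is a Kan fibration, and $\pi_jZ_iV\cong H_{i+j}(V[0])$ naturally.*

(b) *$\Omega^qV$ is a frame, and $H_i((\Omega^qV)[0])\cong H_{i+q}(V[0])$ naturally.*

*Proof.* (a) Consider the exact sequences of simplicial modules
$$0\to Z_{i+1}V\to V_{i+1}\to B_iV\to0,\qquad 0\to B_iV\to Z_iV\to H_iV\to0.$$
Here $H_iV$ is constant and $B_iV$ is connected. So $B_iV$ is the zero component of $Z_iV$, and $\pi_0Z_iV=H_i(V[0])$. For $j\ge1$ we get $\pi_jZ_iV=\pi_jB_iV\cong\pi_{j-1}Z_{i+1}V$. Surjections of simplicial groups and inclusions of components are Kan fibrations, so $\partial$ is one.

(b) Each $\Omega^qV_i$ is contractible. The map $\partial:\Omega^qV_{i+1}\to\Omega^qZ_iV=Z_i\Omega^qV$ is a Kan fibration with connected source, so its image is the zero component. Thus $H_i\Omega^qV$ is constant with value $\pi_qZ_iV$. ∎

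A **tower of degree $i$** consists of frames $V^r$ and simplicial maps $o_r:X^{r-1}\to Z_{i-1}V^r$ for $r\ge2$, where $X^1=*$ and
$$X^r=\{(x,v)\in X^{r-1}\times V^r_i:\ \partial v+o_r(x)=0\}.$$
A morphism of towers is a family of maps of frames compatible with the $o_r$. If the towers have different degrees, these maps shift degree accordingly.

**Lemma 2.** *The maps $X^r\to X^{r-1}$ are Kan fibrations. A morphism that is a quasi-isomorphism on every $V^r[0]$ induces a weak equivalence on $\lim_r X^r$.*

*Proof.* The map $X^r\to X^{r-1}$ is a pullback of the fibration $V_i^r\to Z_{i-1}V^r$. The morphism is a weak equivalence on $V_i^r$, which is contractible, and on $Z_{i-1}V^r$, by Lemma 1. Invariance of homotopy pullbacks gives, inductively, a weak equivalence on each $X^r$. Limits of towers of fibrations between Kan complexes preserve weak equivalences. ∎

A **unital frame** is a frame $U$ of projective $K$-modules, concentrated in degrees $\le0$, with a simplicial chain map $K\to U$ that is a chain homotopy equivalence in each level. The basic example is
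$$A[n]=N^*(\Delta^n),$$
the normalized cochains, placed in nonpositive degrees. Each $A_i$ is contractible because cochains extend from $\partial\Delta^n$ to $\Delta^n$. Let $\omega_n\in A[n]_{-n}$ be dual to the top simplex.

Nonempty finite tensor products of unital frames are unital frames, by the Eilenberg–Zilber theorem. So are retracts under $K$.

**Lemma 3.** *If $U$ is a unital frame and $T$ is a complex, then $T\otimes U$ is a frame and each $T\to T\otimes U[n]$ is a quasi-isomorphism. If a finite group $\Gamma$ acts on a frame $V$ and $W$ is a cofibrant complex of $K[\Gamma]$-modules, then $\operatorname{Hom}_\Gamma(W,V)$ is a frame.*

*Proof.* The chain complex associated with the simplicial module $U_i$ is acyclic, bounded below and degreewise projective. It is therefore chain contractible, and stays so after tensoring with any module. Tensoring also preserves chain homotopy equivalences. For the second claim, $W$ is degreewise projective, products are exact, and $\operatorname{Hom}_\Gamma(W,-)$ preserves quasi-isomorphisms. ∎

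## 3. Convolution identities

We need the calculus of [DSV, V1] with coefficients in bimodules.

Let $f:C\to S$ and $g:C\to T$ be equivariant maps with $|g|=0$. Suppose given an operad composition or module action $S\circ T\to T'$. Define
$$f\circledcirc g:\ C\to C\circ C\xrightarrow{f\circ g}S\circ T\to T'.$$
Define $f\circledcirc(g;h)$ similarly, applying $h$ at one upper vertex and $g$ at the others, and summing over the choice of vertex. Let $1$ denote the counit of $C$ followed by the unit. Then $f\star h=f\circledcirc(1;h)$. Elements of $L(Q)$ are extended by zero in arity $1$. No denominators occur in these definitions.

The following identities hold whenever they are defined:
$$\begin{gathered}
(f\circledcirc g)\circledcirc g'=f\circledcirc(g\circledcirc g'),\\
(f\circledcirc g)\star h=f\circledcirc(g;g\star h),\qquad (f\star h)\circledcirc g=f\circledcirc(g;h\circledcirc g),\\
\partial(f\circledcirc g)=\partial f\circledcirc g+(-1)^{|f|}f\circledcirc(g;\partial g),\\
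(f\star h)\star h=f\star(h\star h)\quad(|h|\text{ odd}).
\end{gathered}\tag{1}$$
The first follows from associativity and coassociativity. The next two are its linearizations. The fourth is the Leibniz rule, which also holds for $\star$. In the last, the terms with both copies of $h$ attached to $f$ cancel in pairs.

Let $D$ be a $(Q',Q)$-bimodule. For $\alpha\in\mathrm{MC}(L(Q))$, $\beta\in L(Q')_{-1}$ and $g:C\to D$ of degree $0$, put
$$F=F_{\beta,\alpha}(g)=\partial g-g\star\alpha+\beta\circledcirc g.$$
By (1),
$$\begin{aligned}
\partial F&=-\partial g\star\alpha-g\star\partial\alpha+\partial\beta\circledcirc g-\beta\circledcirc(g;\partial g),\\
F\star\alpha&=\partial g\star\alpha-g\star(\alpha\star\alpha)+\beta\circledcirc(g;g\star\alpha),\\
\beta\circledcirc(g;F)&=\beta\circledcirc(g;\partial g)-\beta\circledcirc(g;g\star\alpha)+(\beta\star\beta)\circledcirc g.
\end{aligned}$$
Adding gives the Bianchi identity
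$$\partial F+F\star\alpha+\beta\circledcirc(g;F)=(\partial\beta+\beta\star\beta)\circledcirc g.\tag{2}$$

For a connected operad $Q$, the set $1+L(Q)_0$ is a group under $\circledcirc$, with inverses constructed arity by arity. This is the **gauge group**. For $g$ in it, the equation $F_{\beta,\alpha}(g)=0$ has the unique solution
$$\beta=g\cdot\alpha=(g\star\alpha-\partial g)\circledcirc g^{-1}.$$
This solution is a Maurer–Cartan element by (2). The identity
$$F_{\gamma,\alpha}(g'\circledcirc g)=F_{\gamma,\beta}(g')\circledcirc g+g'\circledcirc(g;F_{\beta,\alpha}(g)),$$
also a consequence of (1), shows that we have a group action. It is the gauge action of [V1].

## 4. A strict model: proof of Theorem A(1)

For a nonempty finite set $S$, define
$$O(S)=\bigotimes_{T\subseteq S,\ |T|\ge2}A .$$
To define the composition $O(S)\otimes O(S')\to O((S\setminus\{i\})\sqcup S')$, move the tensor factors as follows:

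- A factor indexed by $T'\subseteq S'$ keeps its index.
- A factor indexed by $T\subseteq S$ keeps its index if $i\notin T$. Otherwise it receives the index $(T\setminus\{i\})\sqcup S'$.
- Every remaining index receives $1\in A$.

The new indices are distinct, since those coming from $S$ are not contained in $S'$. In an iterated composite along a tree, a factor indexed by a set of inputs of a vertex ends up indexed by the set of leaves above those inputs. This does not depend on the order of composition.

Hence $O$ is a simplicial connected operad with $O[0]=\mathrm{Com}$. Each $O(r)$, $r\geq 2$, is a unital frame. Avoiding products of cochains by keeping the factors separate is in the spirit of [RS].

**The mapping space.** Let $Q$ be a simplicial operad such that $Q(r)$ is a frame for $r\ge2$. Then $\mathrm{MC}(L(Q))$ is the limit of a tower of degree $-1$, with $V^r=[Q]_r$ and $o_r(\beta)=(\beta\star\beta)_r$. Indeed, $o_r$ involves only arities $<r$. If the Maurer–Cartan equation holds in those arities, then
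$$\partial o_r(\beta)=\big(-(\beta\star\beta)\star\beta+\beta\star(\beta\star\beta)\big)_r=0.$$

Choose a Reedy fibrant replacement $P\otimes O\to P'$. Then $P'$ is a simplicial resolution of $P$, so
$$\mathrm{Map}(R,P)=\operatorname{Hom}(R,P')=\mathrm{MC}(L(P')).$$
Reedy fibrancy says that the matching maps of each $P'(r)_i$ are surjective. Thus each $P'(r)$ is a frame. Lemmas 2 and 3 show that $\mathrm{MC}(L(P\otimes O))\to\mathrm{MC}(L(P'))$ is a weak equivalence.

**The components.** The simplicial gauge group $G=1+L(P\otimes O)_0$ is contractible by Lemma 3. We use it as Berglund [B2] does in characteristic $0$.

Let $\beta$ be an $n$-simplex of $\mathrm{MC}(L(P\otimes O))$. Let $\alpha$ be its vertex $0$, regarded also as a degenerate $n$-simplex. We claim that $\beta\in G[n]\cdot\alpha$.

Suppose that $\beta-\alpha$ vanishes in arities $<r$. Then $(\beta-\alpha)_r$ is a cycle in the kernel of restriction to vertex $0$. This kernel is acyclic, so $(\beta-\alpha)_r=\partial u$ with $u$ in the kernel and of arity $r$. Modulo arities $>r$ we have
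$$(1+u)\cdot\beta\equiv\beta-\partial u\equiv\alpha,$$
and the vertex $0$ is unchanged. Iterate this step. The product of the gauge elements stabilizes in each arity, which proves the claim.

The simplicial subsets $G\cdot\alpha$ therefore cover $\mathrm{MC}(L(P\otimes O))$, and each is connected. Two of them meet only if they share a vertex, and then they coincide. So they are the components, and they are indexed by $\mathrm{MC}(L)/G[0]$. Finally, $G\to G\cdot\alpha$ is a principal bundle under the stabilizer $G_\alpha$, with contractible total space. Hence $G\cdot\alpha\simeq BG_\alpha$. ∎

## 5. The loop space: proof of Theorem A(2)

Fix $1\le k\le\infty$ and a lift $\tilde\alpha\in\mathrm{MC}(L(P\otimes E_k))$ of $\alpha$. For $k=\infty$ a lift exists, because $R$ is cofibrant and $P\otimes E\to P$ is a trivial fibration.

A **coefficient system** is a simplicial $(E_k,\mathrm{Com})$-bimodule $M$, with $M(0)=0$ and $M(1)=K$, together with a bimodule map $\mathrm{Com}\to M$ that is the identity in arity $1$. In each arity we write $1$ for the image of the generator. The diagonal of $E_k$ makes the tensor product of two coefficient systems into another. There are two basic examples.

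- The operad $O$, with $E_k$ acting through $\mathrm{Com}\to O$.
- The sequence $\mathbf A$ with $\mathbf A(1)=K$ and $\mathbf A(r)=A$ for $r\ge2$. The symmetric groups act trivially, and the right action is by inclusions. The left action is the natural Berger–Fresse action on cochains [BF]. That action is unital, so
$$e(1,\dots,1,a,1,\dots,1)=\varepsilon(e)a.\tag{3}$$

A **pair** $(D,J)$ consists of a $P$-bimodule $D$, a bimodule map $P\to D$, and an ideal $J\subset D$ concentrated in arities $\ge2$. Here an ideal is the kernel of a bimodule map. The main example is $(P,P_{\ge s})$.

The complex $L(J)^\alpha$ has differential
$$\partial_\alpha z=\partial z+\alpha\circledcirc(1;z)-(-1)^{|z|}z\star\alpha.$$
To see that $\partial_\alpha^2=0$, apply (2) to $g=1+z\otimes\delta$, where $\delta$ is a square-zero variable of degree $-|z|$.

Call $M$ **good for $J$** if $M(r)$ is a unital frame whenever $J(r)\ne0$. Since $D\otimes M$ is a $(P\otimes E_k,P)$-bimodule, we can then define
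$$X(J,M)=\{y\in L(J\otimes M)_0:\ F_{\tilde\alpha,\alpha}(1+y)=0\},$$
pointed at $0$. From now on $F$ means $F_{\tilde\alpha,\alpha}$.

**Lemma 4.** *If $M$ and $M'$ are good for $J$, then*
$$X(J,M)\to X(J,M\otimes M')\leftarrow X(J,M')$$
*are weak equivalences of Kan complexes.*

*Proof.* We have $F(1)=-\alpha+\alpha=0$. Since $J$ is an ideal, $F(1+y)$ lies in $L(J\otimes M)$. Its arity $r$ part has the form $\partial y_r+o_r(y_2,\dots,y_{r-1})$. If the parts of lower arity vanish, then $o_r$ is a cycle by (2).

So $X(J,M)$ is the limit of a tower of degree $0$ with frames $[J\otimes M]_r$. All three towers have frames receiving compatible quasi-isomorphisms from $[J]_r$. Apply Lemma 2. ∎

The simplicial group $X(P_{\ge2},O)$ is exactly $G_\alpha$. Its subgroup $X(P_{\ge s},O)$ is the fibre of the projection to the corresponding stabilizer for $P/P_{\ge s}$. That projection is a Kan fibration by Lemma 2. The constructions of §4 are natural in $P$, so
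$$\Omega_\varphi\mathrm{Map}_s\simeq X(P_{\ge s},M)\quad\text{for every $M$ that is good for $P_{\geq s}$.}\tag{4}$$

Take $s=2$ and $M=\mathbf A$. Let $\tilde\alpha\{y\}_j$ be the sum of the terms of $\tilde\alpha\circledcirc(1+y)$ containing exactly $j$ copies of $y$. By (3),
$$F(1+y)=\partial_\alpha y+\sum_{j\ge2}\tilde\alpha\{y\}_j.$$
The sum is finite in each arity. This proves Theorem A(2). ∎

**The homotopy groups.** For $m\geq 0$ put
$$Y_m=\{y\in L_m:F(1+y\otimes\omega_m)=0\}.$$
This is the set of $m$-simplices of $X(P_{\ge2},\mathbf A)$ with zero boundary. Let $f_i\in N^m(\Delta^{m+1})$ be dual to the $i$-th face. The definition of the homotopy groups of a Kan complex gives a surjection
$$Y_m\to\pi_{m+1}(\mathrm{Map}(R,P),\varphi),\qquad y\mapsto[y],$$
with the following properties.

- We have $[y]=[y']$ if and only if, for some $z\in L_{m+1}$,
$$F(1+y\otimes f_m+y'\otimes f_{m+1}+z\otimes\omega_{m+1})=0.$$
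- For $m\ge1$, we have $[y]+[y'']=[y']$ if and only if, for some $z\in L_{m+1}$,
$$F(1+y\otimes f_{m-1}+y'\otimes f_m+y''\otimes f_{m+1}+z\otimes\omega_{m+1})=0.$$
- For $m=0$, the set $1+Y_0$ is the gauge stabilizer of $\alpha$, and the group law is induced by $\circledcirc$.

## 6. Linearization and the proof of Theorem B

**Lemma 5.** *Let $M$ be good for $J$, with trivial symmetric group actions, and let $q\ge1$. In the arities where $J\ne0$, suppose given unit-preserving maps of frames $\iota_r:A\to M(r)$. Put $\xi_r=\iota_r(\omega_q)$. Assume that, in these arities:*

(a) *the right action sends $\xi_r$ to $\xi_{r'}$;*

(b) *if each input of $e\in E_k$ is $1$ or some $\xi_{r_i}$, then the output is $\varepsilon(e)\xi_r$ when exactly one input is a $\xi$, and is $0$ when at least two are.*

*Then $\Omega^qX(J,M)\simeq Z_q(L(J)^\alpha\otimes A)$. In particular, $\pi_mX(J,M)\cong H_m(L(J)^\alpha)$ as groups for $m>q$. Moreover, $[z]\mapsto[z\otimes\xi]$ is a bijection $H_q(L(J)^\alpha)\to\pi_qX(J,M)$.*

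Here $z\otimes\xi$ has components $z_r\otimes\xi_r$.

*Proof.* Let $z\in(L(J)\otimes A[n])_q$. For a simplex $(a,b)$ of $\Delta^n\times\Delta^q$, consider
$$a^*z\otimes b^*\xi\in L(J\otimes\mathbf A\otimes M)_0.$$
It vanishes when $b$ lies in $\partial\Delta^q$. Since $\xi$ is a cycle, (a), (b) and (3) give
$$F(1+a^*z\otimes b^*\xi)=a^*(\partial_\alpha z)\otimes b^*\xi.\tag{5}$$
We obtain a map
$$Z_q(L(J)^\alpha\otimes A)\longrightarrow\Omega^qX(J,\mathbf A\otimes M).$$

The source is the limit of a tower of degree $q$ with frames $[J\otimes A]_r$. Since $\Omega^q$ preserves limits, the target is the limit of a tower of degree $0$ with frames $\Omega^q[J\otimes A\otimes M]_r$. By (5), our map is a morphism of towers. In simplicial level $0$, its map of frames is the composite
$$[J]_r\xrightarrow{\ \otimes\omega_q\ }(\Omega^q[J\otimes A]_r)[0]\longrightarrow(\Omega^q[J\otimes A\otimes M]_r)[0].$$
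The first arrow is an isomorphism of degree $-q$. The second is induced by $x\mapsto1\otimes\iota_r(x)$ and is a quasi-isomorphism by Lemmas 1(b) and 3. The result follows from Lemmas 2, 4 and 1(a). ∎

The next lemma is a strict form of the known $E_k$-triviality of the cochains on $S^k$; compare [BF, §3.2] and [HL].

**Lemma 6.** *Let $e\in E_k(r)$ and $x_1,\dots,x_r\in A[k]$. If two of the $x_i$ equal $\omega_k$, then $e(x_1,\dots,x_r)=0$.*

*Proof.* By naturality, the result vanishes on proper faces. It remains to evaluate it on the top simplex.

By [BF, §§1.6, 2.2], $e$ acts as a combination of interval cut operations. These are indexed by words $(u_1,\dots,u_l)$ in which the subword on any two letters has at most $k$ changes of letter. Such an operation is a signed sum over cuts $0=n_0\le\dots\le n_l=k$. In each term, $x_i$ is evaluated on the concatenation of the intervals $[n_{t-1},n_t]$ with $u_t=i$.

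Suppose $x_i=x_j=\omega_k$, with $i\neq j$, and some term is nonzero. Then every vertex $v$ lies in an interval labelled $i$ and in one labelled $j$. The intervals containing $v$ are consecutive. So two of them form a change of letter in the subword on $i,j$. Intervals at different positions share at most one vertex. The $k+1$ vertices therefore give $k+1$ distinct changes, a contradiction. ∎

*Proof of Theorem B.* The functor $-\otimes E_k$ preserves weak equivalences. If $\varphi=ba$ factors through $E_k$ in the homotopy category, the required lift is
$$R\xrightarrow{a}E_k\xrightarrow{\Delta}E_k\otimes E_k\xrightarrow{b\otimes1}P\otimes E_k.$$

Now assume that a lift exists in the homotopy category. Since $R$ is cofibrant and all operads are fibrant, it is represented by some $\tilde\beta\in\mathrm{MC}(L(P\otimes E_k))$. By Theorem A(1), the image $\beta$ of $\tilde\beta$ satisfies $\alpha=g\cdot\beta$ for a gauge element $g$. Since $C$ is degreewise $\Sigma$-projective, $g$ lifts to a gauge element $\tilde g$ for $P\otimes E_k$. Then $\tilde\alpha=\tilde g\cdot\tilde\beta$ is a strict lift of $\alpha$.

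Apply Lemma 5 with $J=P_{\ge2}$, $M=\mathbf A$, $q=k$ and $\iota_r=\mathrm{id}$. Its hypotheses follow from (3) and Lemma 6. Conclude by (4). ∎

## 7. Proof of Theorem C(1)

Take $k=\infty$ and $J=P_{\ge s}$. Put $w(r)=\lfloor r/s\rfloor$ and $j=w(N)$. We may assume $j\geq 1$, since otherwise $J=0$.

Let $\mathrm{Sym}^iA$ be the graded symmetric power, with squares of odd elements set to zero. Write $u\in\mathrm{Sym}^1A$ for the unit cochain. Define
$$M(r)=\mathrm{Sym}^{w(r)}A,\qquad 1=u^{w(r)}.$$
The function $w$ is nondecreasing and superadditive. Multiplication, followed by multiplication by the required power of $u$, therefore makes $M$ a $\mathrm{Com}$-bimodule. Hence $M$ is a coefficient system.

For $1\le i\le j$, averaging over $\Sigma_i$ exhibits $\mathrm{Sym}^iA$ as a retract of $A^{\otimes i}$ under $K$. So $M$ is good for $J$.

Put $\iota_r(a)=a\,u^{w(r)-1}$. Since $\omega_1^2=0$, Lemma 5 applies with $q=1$. Together with (4), it proves the claim for $n\ge3$. It also gives a bijection
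$$\theta:H_1(L(J)^\alpha)\to\pi_1X(J,M)=\pi_2\mathrm{Map}_s,\qquad\theta(z)=[z\otimes\xi].$$
The target is an abelian group. It remains to prove that $\theta$ is additive.

**Step 1: homogeneity.** Let $z$ be a $1$-cycle and $c\ge0$ an integer. Let $\eta\in N^1(\Delta^2)$ be the cocycle with values $c,1,c+1$ on the edges $01,12,02$. Since $\eta^2=0$, the element $z\otimes\iota(\eta)$ is a $2$-simplex of $X(J,M)$. Hence $\theta((c+1)z)=\theta(cz)+\theta(z)$, and so
$$\theta(cz)=c\,\theta(z).\tag{6}$$

**Step 2: polynomiality.** Let $D'(r)=P(r)\otimes K[t]_{\le w(r)}$, using polynomials of degree at most $w(r)$. This is a $P$-bimodule. Let $J'\subset D'$ be the ideal of polynomials with zero constant term. Let $(D'',J'')$ be the quotient pair obtained by setting $t^2=0$.

Both ideals are concentrated in arities $s,\dots,N$. So Lemma 5 applies to them and gives bijections $\theta'$ and $\theta''$. The bijections $\theta,\theta',\theta''$ are compatible with maps of pairs.

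Given $1$-cycles $z,z'$, there is thus a cycle $b(t)=\sum_{i=1}^jb_it^i$ with
$$\theta'(tz)\cdot\theta'(tz')=\theta'(b(t)).\tag{7}$$
Each $b_i$ is a cycle of $L(J)^\alpha$. The equation defining $X(J'',M)$ is linear, so $X(J'',M)$ is a simplicial abelian group and $\theta''$ is additive. Reducing (7) modulo $t^2$ therefore gives $[b_1]=[z+z']$.

**Step 3: interpolation.** Evaluation at $t=c$ is a map of pairs $(D',J')\to(P,J)$. From (6) and (7),
$$\theta(b(c))=c\,(\theta(z)+\theta(z'))=c\,\theta(b(1))=\theta(c\,b(1)).$$
So the polynomial $\sum_i[b_i]t^i-t[b(1)]$, with coefficients in $H_1(L(J)^\alpha)$, vanishes at $0,1,\dots,j$. It has degree at most $j$. The Vandermonde determinant is invertible because $j!$ is, so all its coefficients vanish. Hence $[b(1)]=[b_1]=[z+z']$, and
$$\theta(z)+\theta(z')=\theta(b(1))=\theta(z+z').\qquad∎$$

## 8. Sharpness: proof of Theorem C(2)

We realize $\pi_m$ as the cokernel of Frobenius. The complex $L^\alpha$ sees only the derivative of Frobenius, which is zero.

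Choose a ring map from $K$ to an algebraically closed field $\mathbb F$ of characteristic $p$. Put $n=m+1$ and $d=(p-1)n$, and choose an even integer $a>n$. Let $\Gamma\subset\Sigma_p$ be generated by a $p$-cycle. It also embeds in $\Sigma_{2p}$ by permuting $p$ blocks of size $2$.

### The target

Start with the free $\mathbb F$-operad, with zero differential, on two generators:

- a $\Sigma_2$-invariant operation $\eta$ of arity $2$ and degree $n$;
- a $\Gamma$-invariant operation $\mu$ of arity $p$ and degree $a$.

Divide by the ideal generated by all $\eta\circ_i\eta$, $\eta\circ_i\mu$ and $\mu\circ_i\mu$. The quotient vanishes in arities $>2p$.

Its arity $2p$ part is induced from the line spanned by $\mu(\eta,\dots,\eta)$, a representation of $\Sigma_2\wr\Gamma$. This representation is trivial, because the Koszul sign $(-1)^{n(p-1)}$ equals $1$ in $\mathbb F$. Replace the arity $2p$ part by its trivial quotient $\mathbb F\zeta$, where $\zeta$ is the image of $\mu(\eta,\dots,\eta)$.

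Putting $K$ in arity $1$ gives a connected $K$-operad $P$. For a commutative $\mathbb F$-algebra $\Lambda$, let $P_\Lambda$ be obtained by extending scalars to $\Lambda$ in arities $\ge2$.

### The source

Let $W$ be the standard periodic free resolution of $K$ over $K[\Gamma]$, with generators $e_i$ and augmentation $\varepsilon$. Let $W'$ be $W_{\le d}$ shifted up by $a$.

Write $\mathcal F$ for the free operad functor. Let $R_0$ be free on $K[\Sigma_p]\otimes_\Gamma W'$ in arity $p$ and $K[\Sigma_2]y$ in arity $2$, with $|y|=0$. Let $T=K[\Sigma_{2p}]\otimes_\Gamma W'$, placed in arity $2p$. Map $T$ to $R_0$ by $e\mapsto e(y,\dots,y)$, and put
$$R_1=R_0\amalg_{\mathcal F(T)}\mathcal F(\mathrm{Cone}\,T).$$

This operad is cofibrant, connected, nonnegatively graded and degreewise $\Sigma$-free. Its bar construction $C=BR_1$ is also nonnegatively graded and degreewise $\Sigma$-free, hence $\Sigma$-cofibrant. The counit $R=B^cC\to R_1$ is a weak equivalence [F1, §3.1].

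Define $\varphi:R_1\to P$ by sending $e\in W'$ to $\varepsilon(e)\mu$, and sending $y$ and $\mathrm{Cone}\,T$ to zero. We also write $\varphi$ for the induced maps $R\to P_\Lambda$.

### The fibre sequence

By Lemmas 1 and 3, mapping spaces out of the free operads $R_0$ and $\mathcal F(T)$ can be computed with $P_\Lambda\otimes O$ in place of its Reedy fibrant replacement. So $\mathrm{Map}(R,P_\Lambda)$ is the homotopy fibre over $0$ of
$$\rho:\operatorname{Hom}(R_0,P_\Lambda\otimes O)\to Z_0\operatorname{Hom}_\Gamma(W',\Lambda\zeta\otimes O(2p)).$$

For $i\geq 1$, the group $\pi_i$ of the source is
$$H_i\operatorname{Hom}_\Gamma(W',P_\Lambda(p))\oplus H_i(P_\Lambda(2)).$$
The first summand is zero, since $P_\Lambda(p)$ lies in degrees $\le a$. The second is zero for $1\le i<n$ and is $\Lambda\eta$ for $i=n$.

The complex $\operatorname{Hom}_\Gamma(W',\Lambda\zeta)$ has zero differential. It has one copy of $\Lambda$ in each degree from $pn-d=n$ to $pn$. Thus $\pi_n$ of the target is $\Lambda$, and
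$$\pi_m(\mathrm{Map}(R,P_\Lambda),\varphi)=\operatorname{coker}(\rho_*:\Lambda\to\Lambda).\tag{8}$$

**Lemma 7.** *There is $\lambda\in\mathbb F^\times$ such that $\rho_*(c)=\lambda c^p$ for all $\Lambda$ and all $c\in\Lambda$.*

*Proof.* We have $O(2)=A$. The class $c$ is represented by the $n$-simplex that sends $y$ to $c\eta\otimes\omega_n$ and agrees with $\varphi$ on $W'$. Its image under $\rho$ is
$$e\longmapsto\pm c^p\,\varepsilon(e)\,\zeta\otimes\omega_n^{\otimes p}.$$
Here $A^{\otimes p}\subset O(2p)$ consists of the factors indexed by the $p$ blocks. Hence $\rho_*(c)=c^p\rho_*(1)$. By naturality, it suffices to show that $\rho_*(1)\ne0$ for $\Lambda=\mathbb F$.

The inclusion $A^{\otimes p}\subset O(2p)$ is a $\Gamma$-equivariant map of unital frames. We may therefore compute in the simplicial module of equivariant chain maps $f:W_{\le d}\to\mathbb F\otimes A^{\otimes p}$ of degree $-pn$.

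Choose an equivariant chain map $\psi:W\to W\otimes W$ with $(1\otimes\varepsilon)\psi=\mathrm{id}$. Let
$$\mathrm{St}:W\otimes_\Gamma N^*(-;\mathbb F)^{\otimes p}\to N^*(-;\mathbb F)$$
be the natural chain map defining the Steenrod operations. Since $e_d$ is a cycle in $W\otimes_\Gamma\mathbb F$, the formula
$$f\longmapsto\mathrm{St}\big((1\otimes f)\psi(e_d)\big)$$
defines a simplicial homomorphism to $Z_{-n}(\mathbb F\otimes A)=K(\mathbb F,n)$.

It sends our simplex to $\pm\mathrm{St}(e_d\otimes\omega_n^{\otimes p})$. On $H^n(-;\mathbb F_p)$, the operation $x\mapsto\mathrm{St}(e_{(p-1)n}\otimes x^{\otimes p})$ is a nonzero multiple of the identity. This is the classical identity $P^0=\mathrm{id}$, or $Sq^0=\mathrm{id}$ for $p=2$ [SE, Chapter VII]. Applying it to $\Delta^n/\partial\Delta^n$ shows that the image is a nonzero multiple of $\omega_n$. So it is nonzero in $\pi_nK(\mathbb F,n)$. ∎

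### Conclusion

Since $\mathbb F$ is perfect, (8) and Lemma 7 give
$$\pi_m(\mathrm{Map}(R,P),\varphi)=0.$$

Now take $\Lambda=\mathbb F[\delta]/(\delta^2)$ with $|\delta|=0$. The image of $\rho_*$ is $\mathbb F\subset\Lambda$, so $\pi_m(\mathrm{Map}(R,P_\Lambda),\varphi)\cong\mathbb F$.

The projection $P_\Lambda\to P$ induces a split surjection of simplicial stabilizer groups. Its kernel is $X(\delta P_{\ge2},O)$. By Lemma 4 and $\delta^2=0$,
$$X(\delta P_{\ge2},O)\simeq X(\delta P_{\ge2},\mathbf A)=Z_0(L^\alpha\otimes A).$$
Taking $\pi_{m-1}$ gives an exact sequence
$$1\to H_{m-1}(L^\alpha)\to\pi_m(\mathrm{Map}(R,P_\Lambda),\varphi)\to\pi_m(\mathrm{Map}(R,P),\varphi)\to1.$$
Hence $H_{m-1}(L^\alpha)\cong\mathbb F\ne0$. ∎

## 9. An example without truncation

Let $K=\overline{\mathbb F}_p$ and $m\ge2$. Let $V$ be the reduced cochain complex of $S^m=\Delta^m/\partial\Delta^m$, which is one-dimensional. Let $P$ be its endomorphism operad in positive arities. Take $C=BE$, and let $\varphi:R\to E\to P$ be the cochain action.

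**Proposition 8.** *For $n\ge2$,*
$$\pi_n(\mathrm{Map}(R,P),\varphi)\cong\pi_{n+m-1}(S^m)\otimes\mathbb Z_p.$$

*Proof.* Choose $\tilde\alpha$ corresponding to $R\to E\to E\otimes E\to P\otimes E$. It makes $V\otimes A$ a simplicial resolution of the $R$-algebra $V$.

By [F2, §4], the bar–cobar construction $(R\circ C\circ V,\partial)$ is a cofibrant replacement of $V$. Morphisms from it to $V\otimes A[l]$ are determined on generators. They are the degree $0$ equivariant families
$$g_r:C(r)\to\operatorname{Hom}(V^{\otimes r},V\otimes A[l])=P(r)\otimes A[l]\qquad(r\geq 1)$$
satisfying $F(g)=0$. In arity $1$, this equation says that $g_1$ is a scalar. So $X(P_{\ge2},\mathbf A)$ is the union of the components of $\mathrm{Map}_{R\text{-alg}}(V,V)$ on which $g_1=1$.

The map $R\to E$ is a weak equivalence of $\Sigma$-cofibrant operads, so it does not change mapping spaces of algebras. Adjoining a unit identifies $\mathrm{Map}_{R\text{-alg}}(V,V)$ with the space of self-maps of the augmented $E_\infty$-algebra $N^*(S^m)$.

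Mandell's theorem [M] gives $\mathrm{Map}_{E_\infty}(N^*Y,N^*Y')\simeq\mathrm{Map}(Y',Y^\wedge_p)$ for $Y$ connected, nilpotent and of finite type. Our space of self-maps is therefore $\Omega^m((S^m)^\wedge_p)$. Now apply Theorem A(2). ∎

These groups are finitely generated $\mathbb Z_p$-modules. Whenever they are nonzero, they admit no $\overline{\mathbb F}_p$-vector space structure. Thus no complex of $K$-modules can replace the nonlinear equations of Theorem A in general.
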